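\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\xib}{\boldsymbol{\xi}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\FT}{\widehat{\chi_\Omega}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Fourier transform, null variety, and central chords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benguria, Levitin and Parnovski proved that the Fourier transform of the characteristic function of a planar convex balanced domain has a real zero at most $2j_{0,1}/j_{1,1}\approx1.2552$ times as far from the origin as the first zero for the disk of the same area. We give a short elementary proof, which also lowers the constant to $4/j_{1,1}\approx1.0439$. It rests on one inequality for concave functions of one variable, and needs no case analysis or numerical computation.
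\end{abstract}

\section{Introduction}

Let $\Omega\subset\Rbb^2$ be a non-empty bounded open set which is convex and \emph{balanced}, meaning that $\Omega=-\Omega$. By symmetry, the Fourier transform of its characteristic function,
\[
\FT(\xib)=\int_\Omega \mathrm{e}^{\mathrm{i}\xib\cdot\xb}\,\dr\xb=\int_\Omega\cos(\xib\cdot\xb)\,\dr\xb\,,\qquad \xib\in\Rbb^2,
\]
is real-valued. Its zeros form the \emph{real null variety} of $\Omega$, whose distance from the origin is
\[
\kappa(\Omega):=\inf\{|\xib|:\ \xib\in\Rbb^2,\ \FT(\xib)=0\}\,.
\]

Null varieties are best known for their part in the Pompeiu problem. Benguria, Levitin and Parnovski \cite{BLP} related $\kappa(\Omega)$ to the eigenvalues of the Laplacian, and compared it with its value for the disk $\Omega^*$ of the same area. Their main result \cite[Theorem 2.4]{BLP} is
\begin{equation}\label{eq:BLP}
\kappa(\Omega)\le\frac{2j_{0,1}}{j_{1,1}}\,\kappa(\Omega^*)\,,
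\end{equation}
where $j_{n,1}$ is the first positive zero of the Bessel function $J_n$. Their proof treats elongated domains by a bound in terms of the diameter, which they credit to Zastavnyi \cite{Zas}. For the remaining domains it averages $\FT$ over a circle and compares the area of $\Omega\cap\{|\xb|<r\}$ with a piecewise defined function of $r$. It ends with the numerical evaluation of an expression in Bessel and Struve functions.

The aim of this note is to prove \eqref{eq:BLP}, with a better constant, by finding the sign of $\FT$ at a single point. If the chord of $\Omega$ through the origin orthogonal to a unit vector $\eb$ has length $\ell$, then $\FT$ turns out to be non-positive at $2\pi\ell\eb/|\Omega|$. It then suffices to take the shortest central chord.

The reduction to the cosine transform of a concave function is the one used for the diameter bound in \cite[Section 4]{BLP}. The study of zeros of such transforms goes back to P\'olya \cite{Pol}; see also \cite{ChoPar}. Estimating an integral by means of a single change of sign is a classical device as well, see e.g.\ \cite{KarNov}. Our contribution is the choice of the frequency, and the observation that at this frequency folding the concave function produces a single change of sign. We know of no earlier statement of the resulting Theorem \ref{thm:ray}.

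Section \ref{sec:statements} states the results, and Section \ref{sec:motivation} looks at the disk and at rectangles. The proof occupies Sections \ref{sec:estimate} and \ref{sec:proof}, and uses no result of \cite{BLP}.

Throughout, $|\Omega|$ is the area of $\Omega$, $R=\sqrt{|\Omega|/\pi}$ is the radius of $\Omega^*$, and $r_-$ is the distance from the origin to $\partial\Omega$, that is, the inradius. The first two Dirichlet eigenvalues are $\lambda_1(\Omega)$ and $\lambda_2(\Omega)$. For $\eb\in S^1$, we write $\kappa_1(\eb)$ for the first positive zero of $\rho\mapsto\FT(\rho\eb)$, and $\nu_\eb(t)$ for the length of the chord $\Omega\cap\{\xb\cdot\eb=t\}$.

\section{Conjectures and statements}\label{sec:statements}

Estimate \eqref{eq:BLP} arose as a step towards the inequalities
\begin{equation}\label{eq:conj}
\text{(a)}\quad\kappa(\Omega)\le\kappa(\Omega^*)\,,\qquad\qquad
\text{(b)}\quad\kappa(\Omega)\le\sqrt{\lambda_2(\Omega)}\,,
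\end{equation}
proposed in \cite[Conjectures 2.2 and 2.3]{BLP}. We do not decide these here. Our result is the following.

\begin{thm}\label{thm:main}
Every bounded convex balanced domain $\Omega\subset\Rbb^2$ satisfies
\begin{equation}\label{eq:main}
\kappa(\Omega)\le\frac{4\pi r_-}{|\Omega|}\le\frac{4}{j_{1,1}}\,\kappa(\Omega^*)<\frac{2j_{0,1}}{j_{1,1}}\,\kappa(\Omega^*)\,.
\end{equation}
In particular, \eqref{eq:BLP} holds.
\end{thm}

\begin{cor}\label{cor:main}
For the same domains,
\[
\kappa(\Omega)\le\frac{4}{j_{0,1}}\sqrt{\lambda_1(\Omega)}<2\sqrt{\lambda_1(\Omega)}\,.
\]
Moreover, \eqref{eq:conj}\textup{(a)} holds if $r_-/R\le j_{1,1}/4\approx0.958$, and \eqref{eq:conj}\textup{(b)} holds if $r_-/R\le j_{0,1}/\sqrt8\approx0.850$.
\end{cor}

\begin{remark}
The first assertion of the Corollary strengthens \cite[Theorem 2.5]{BLP}. The condition for (a) doubles the range of $r_-/R$ covered by \cite[Corollary 4.4]{BLP}, and the condition for (b) is an explicit form of \cite[Remark 4.5]{BLP}.
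\end{remark}

\section{Motivation and elementary domains}\label{sec:motivation}

\begin{exam}[\bfseries A disk]
The Fourier transform of the characteristic function of $\Omega^*$ is given by the classical formula $2\pi R\,J_1(R|\xib|)/|\xib|$. Hence
\begin{equation}\label{eq:disk}
\kappa(\Omega^*)=\frac{j_{1,1}}{R}\,.
\end{equation}
This is the only fact from this section that the proof needs.
\end{exam}

\begin{exam}[\bfseries A rectangle]\label{ex:rect}
For $\Omega=(-a_1/2,a_1/2)\times(-a_2/2,a_2/2)$ we have
\[
\FT(\xib)=\frac{4\sin(a_1\xi_1/2)\sin(a_2\xi_2/2)}{\xi_1\xi_2}\,.
\]
Given $\eb=(e_1,e_2)\in S^1$, put $m=\max(a_1|e_1|,a_2|e_2|)$. Then $\kappa_1(\eb)=2\pi/m$ and $\nu_\eb(0)=a_1a_2/m$, so that
\[
\kappa_1(\eb)=\frac{2\pi\nu_\eb(0)}{|\Omega|}
\]
in every direction. This identity suggests the frequency used below. It also shows that the first inequality in \eqref{eq:main} is an equality for all rectangles.
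\end{exam}

\section{An estimate of the first zero in a given direction}\label{sec:estimate}

We show that rectangles are extremal in every direction.

\begin{thm}\label{thm:ray}
For every bounded convex balanced domain $\Omega\subset\Rbb^2$ and every $\eb\in S^1$,
\[
\kappa_1(\eb)\le\frac{2\pi\nu_\eb(0)}{|\Omega|}\,.
\]
\end{thm}

This is a rescaled form of a one-dimensional fact.

\begin{lem}\label{lem:fold}
Let $b>0$, and let $f:[0,\infty)\to[0,1]$ be concave on $[0,b)$ and zero on $[b,\infty)$. If $f(0)=1$ and $\int_0^\infty f(t)\,\dr t=\pi$, then
\[
\int_0^\infty f(t)\cos t\,\dr t\le0\,.
\]
\end{lem}

\begin{proof}
By concavity, $1-t/b\le f(t)\le1$ on $[0,b)$. Integration gives $\pi\le b\le2\pi$. Fold $f$ about the point $\pi$ by setting
\[
g(t):=f(t)+f(2\pi-t)-1\,,\qquad 0\le t\le2\pi\,.
\]
Since $f$ vanishes beyond $2\pi$,
\begin{equation}\label{eq:fold}
\int_0^\pi g(t)\,\dr t=0\,,\qquad
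\int_0^\pi g(t)\cos t\,\dr t=\int_0^\infty f(t)\cos t\,\dr t\,.
\end{equation}

On $[0,2\pi-b]$ we have $g=f-1\le0$. On $(2\pi-b,b)$ the function $g$ is concave and symmetric about $\pi$, so it is non-decreasing on $(2\pi-b,\pi]$. Thus, once $g$ is positive at a point of $[0,\pi]$, it stays positive up to $\pi$. Hence there is $c\in[0,\pi]$ such that $g\le0$ on $[0,c)$ and $g\ge0$ on $(c,\pi]$.

As the cosine decreases on $[0,\pi]$, the product $g(t)(\cos t-\cos c)$ is non-positive there. By \eqref{eq:fold},
\[
\int_0^\infty f(t)\cos t\,\dr t=\int_0^\pi g(t)(\cos t-\cos c)\,\dr t\le0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ray}]
Let $(-w,w)$ be the image of $\Omega$ under $\xb\mapsto\xb\cdot\eb$; outside this interval $\nu_\eb$ vanishes. Over $(-w,w)$, the domain lies between the graphs of a convex and a concave function, so their difference $\nu_\eb$ is concave. It is also even, since $\Omega$ is balanced, and so it is largest at $0$. Put
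\[
\rho:=\frac{2\pi\nu_\eb(0)}{|\Omega|}\,,\qquad f(t):=\frac{\nu_\eb(t/\rho)}{\nu_\eb(0)}\,.
\]
Then
\[
\int_0^\infty f(t)\,\dr t=\frac{\rho}{\nu_\eb(0)}\cdot\frac{|\Omega|}{2}=\pi\,,
\]
and Lemma \ref{lem:fold} applies with $b=\rho w$. Therefore
\[
\FT(\rho\eb)=2\int_0^\infty\nu_\eb(s)\cos(\rho s)\,\dr s
=\frac{2\nu_\eb(0)}{\rho}\int_0^\infty f(t)\cos t\,\dr t\le0\,.
\]
The real function $\FT$ is continuous and equals $|\Omega|>0$ at the origin, so it vanishes somewhere on the segment from the origin to $\rho\eb$.
\end{proof}

\begin{remark}
The inequality $b\le2\pi$ reads $\rho\le2\pi/w$. Theorem \ref{thm:ray} therefore contains the bound $\kappa(\Omega)\le4\pi/\operatorname{diam}\Omega$ of \cite{Zas} and \cite[Theorem 4.1]{BLP}.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\pb$ be a point of $\partial\Omega$ nearest to the origin, and choose $\eb\in S^1$ orthogonal to $\pb$. The chord $\Omega\cap\{\xb\cdot\eb=0\}$ joins $-\pb$ to $\pb$, so $\nu_\eb(0)=2r_-$. Also $r_-\le R$, because $\Omega$ contains a disk of radius $r_-$. Theorem \ref{thm:ray} and \eqref{eq:disk} give
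\begin{equation}\label{eq:final}
\kappa(\Omega)\le\kappa_1(\eb)\le\frac{4\pi r_-}{|\Omega|}=\frac{4r_-}{R^2}\le\frac4R=\frac{4}{j_{1,1}}\,\kappa(\Omega^*)\,.
\end{equation}
The last inequality in \eqref{eq:main} says that $j_{0,1}>2$. This holds because, for $0<x\le2$, the alternating series $J_0(x)=\sum_{k\ge0}(-x^2/4)^k/(k!)^2$ gives $J_0(x)>1-x^2/4\ge0$.\qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
The Faber--Krahn and Krahn--Szeg\H{o} inequalities \cite[Chapters 3 and 4]{Hen} state that, for any bounded open planar set of area $\pi R^2$,
\[
\lambda_1\ge\frac{j_{0,1}^2}{R^2}\,,\qquad\lambda_2\ge\frac{2j_{0,1}^2}{R^2}\,.
\]
The first assertion follows from the bound on $\lambda_1$, together with $\kappa(\Omega)\le4/R$ and $j_{0,1}>2$. For the other two, compare the bound $\kappa(\Omega)\le4r_-/R^2$ in \eqref{eq:final} with $j_{1,1}/R$ and with $\sqrt2\,j_{0,1}/R$, respectively.
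\end{proof}

\begin{thebibliography}{BLP}

\bibitem[BLP]{BLP} R.~Benguria, M.~Levitin and L.~Parnovski, \emph{Fourier transform, null variety, and Laplacian's eigenvalues}, J. Funct. Anal. \textbf{257} (2009), 2088--2123; arXiv:0801.1617.

\bibitem[CP]{ChoPar} Y.-K.~Cho and Y.~W.~Park, \emph{The zeros of certain Fourier transforms: improvements of P\'olya's results}, arXiv:2110.01885.

\bibitem[Hen]{Hen} A.~Henrot, \emph{Extremum problems for eigenvalues of elliptic operators}, Birkh\"auser, Basel, 2006.

\bibitem[KN]{KarNov} S.~Karlin and A.~Novikoff, \emph{Generalized convex inequalities}, Pacific J. Math. \textbf{13} (1963), 1251--1279.

\bibitem[P\'ol]{Pol} G.~P\'olya, \emph{\"Uber die Nullstellen gewisser ganzer Funktionen}, Math. Z. \textbf{2} (1918), 352--383.

\bibitem[Zas]{Zas} V.~P.~Zastavnyi, \emph{Zero set of the Fourier transform of measures and summation of double Fourier series by methods of Bernshtein--Rogosinski type}, Ukrainian Math. J. \textbf{36} (1984). Cited here after \cite[Remark 4.2]{BLP}.

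\end{thebibliography}

\end{document}
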